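\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\ub}{\breve u}
\newcommand{\sA}{\mathsf a}
\newcommand{\sB}{\mathsf b}
\newcommand{\sC}{\mathsf c}
\newcommand{\sD}{\mathsf d}
\newcommand{\sE}{\mathsf e}
\newcommand{\np}{\#_{\le0}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\nul}{Null}
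\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\supp}{supp}

\title[Index and nullity]{Index and nullity of the equator-poles doublings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kapouleas and Zou: for large $m$, Kapouleas's minimal doubling of a great two-sphere in $\Sph^3$, with $m$ bridges on the equator and one at each pole, has index $2m+7$ and nullity $6$. We reduce the problem to a right-angled pentagon, where we combine the Ejiri--Micallef comparison of area and energy with test functions built from the unit normal. No unknown eigenfunction has to be approximated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{General framework}
The Morse index is known for few closed embedded minimal surfaces in the round sphere $\Sph^3$. A great sphere has index $1$, and Urbano \cite{U} characterized the Clifford torus by its index $5$. Kapouleas and Wiygul \cite{KW} showed that the Lawson surface $\xi_{g,1}$, $g\ge2$, has index $2g+3$ and nullity $6$.

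Kapouleas and Zou \cite{KZ} then treated the \emph{equator-poles doublings} $\bar{\bar\xi}_{(1,m,1)}$ constructed in \cite{K}. These consist of two copies of a great sphere, joined by $m$ small catenoidal bridges along the equator and by one more at each pole. The proof in \cite{KZ} first approximates the low spectrum of a conformally modified Jacobi operator. About $2m$ eigenvalues lie near zero, and their signs have to be decided. This takes, among other things, a gluing construction of an eigenfunction with eigenvalue of order $1/m$, a flux analysis near the equator, and pointwise estimates for a ground state.

A different method starts from the comparison of the second variations of area and energy due to Ejiri and Micallef \cite{EM}. Karpukhin and Schulz \cite{KS}, and independently Tran (see \cite[Section 1.1]{KS}), showed that it can give sharp index bounds for symmetric surfaces. It has been applied to $\xi_{g,1}$ and to several free boundary minimal surfaces in the ball \cite{KS,KST}. These computations do not include the equator-poles doublings, for which \cite{KZ} contains the only proof we know of.

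\subsection*{Brief discussion of results}
We reprove the main theorem of \cite{KZ} in full.

\begin{theorem}[Main Theorem \ref{Tmain}]
If $m$ is large enough, the genus $m+1$ surface $\bar{\bar\xi}_{(1,m,1)}$ has index $2m+7$ and nullity $6$. All its Jacobi fields come from Killing fields, and it is $C^1$-isolated up to congruence.
\end{theorem}

Apart from textbook facts, we use only the description of the surface supplied by its construction. We state what we need as Theorem \ref{Tep}; it contains no spectral information.

\subsection*{Outline of strategy and main ideas}
As in \cite{KZ}, we sort functions by their parities under two reflections and by a rotational frequency $\mu\in\Z/m$. This gives spaces $H^{\pm\pm}_\mu$ of functions on a pentagon. We show that their indices and nullities are as follows.
\begin{equation}\label{Etable}
\begin{array}{c|ccc}
(\ind,\nul)&\mu=0&\mu=\pm1&\text{each other }\mu\\ \hline
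H^{++}_\mu&(2,1)&(3,0)&(2,0)\\
H^{+-}_\mu&(2,0)&(1,1)&(0,0)\\
H^{-+}_\mu&(1,0)&(0,1)&(0,0)\\
H^{--}_\mu&(0,1)&(0,0)&(0,0)
\end{array}
\end{equation}

The Ejiri--Micallef comparison loses one dimension for each holomorphic quadratic differential, and on our surface these form a space of real dimension $6m$. The resulting bound is far too large in total, but it is sharp for the first row. There our argument is a case of \cite[Theorem 3.1]{KST}, and it replaces both the gluing construction and the flux analysis of \cite{KZ}. For the other rows we apply the comparison on the pentagon, with mixed boundary conditions chosen so that no quadratic differential survives.

Next, an algebraic identity shows that stability at one frequency implies stability at all higher ones. It comes from rescaling the imaginary part of a function, a device used in \cite[Section 7]{KZ} together with estimates for a ground state. Here it completes the last two rows with no estimates.

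Two steps are quantitative. To find three negative directions in $H^{++}_1$, we cut a component of the normal into an equatorial and a polar piece. To prove positivity on $H^{+-}_\mu$ for $2\le\mu\le m/2$, we cut the surface along a parallel circle. We then use a Killing Jacobi field as a barrier on one side and Wirtinger's inequality on the other.

\subsection*{Organization of the presentation}
Section \ref{Snot} fixes notation, and Section \ref{Sep} describes the surface. Section \ref{Ssym} introduces the spaces $H^{\pm\pm}_\mu$ and compares frequencies. Section \ref{Sup} contains the upper bounds. In Section \ref{Sres} we establish \eqref{Etable} and the theorem.

\section{General notation and conventions}\label{Snot}

\begin{notation}[Minimal surfaces]
Let $M\subset\Sph^3\subset\R^4$ be a closed connected embedded minimal surface of genus at least two. We write $\ee_1,\dots,\ee_4$ for the standard basis, $x$ for the position vector, $\nu$ for the unit normal, $g$ for the induced metric, and $A=-d\nu$. The Jacobi operator is $\Lcal=\Delta+|A|^2+2$. With $J_{jk}:=x_j\nu_k-x_k\nu_j$ we have
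\begin{equation}\label{Ebasic}
\Delta x=-2x,\qquad \Delta\nu=-|A|^2\nu,\qquad \Lcal J_{jk}=0 .
\end{equation}
We also set
\[
z:=x_1+\ii x_2,\qquad n:=\nu_1+\ii\nu_2,\qquad w:=J_{31}+\ii J_{32}=x_3n-\nu_3z .
\]
\end{notation}

No nonzero Killing field is tangent to $M$, so the six functions $J_{jk}$, $j<k$, are linearly independent. By \emph{unique continuation}, a Jacobi field which vanishes together with its gradient along an arc is identically zero.

\begin{notation}[Quadratic forms]
Let $\Omega\subset M$ be a compact Lipschitz domain with outward conormal $\eta$. We write $H^1(\Omega)$ for the real Sobolev space and $H^1_\Gamma(\Omega)$ for the functions in it which vanish on $\Gamma\subset\partial\Omega$. For real or complex $f$ we put
\[
Q_\Omega(f):=\int_\Omega|\nabla f|^2-(|A|^2+2)|f|^2,\qquad
S_\Omega(f):=\int_\Omega|\nabla f|^2-2|f|^2,
\]
and we omit $\Omega$ when it is the domain of $f$. These are regarded as \emph{real} quadratic forms, so $Q(f)=Q(\Re f)+Q(\Im f)$. For a closed real subspace $H\subset H^1(\Omega;\C)$, we denote the index and nullity of $Q$ on $H$ by $\ind H$ and $\nul H$, and their sum by $\np H$. We write $Q>0$ for positive definiteness.
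\end{notation}

\begin{lemma}[Counting]\label{Lcount}
$\np H$ is the largest dimension of a subspace $E\subset H$ on which $Q\le0$. If such an $E$ meets the kernel of $Q$ on $H$ trivially, then $\dim E\le\ind H$.
\end{lemma}

\begin{proof}
By the spectral theorem, an element of $E$ which is $L^2$-orthogonal to the negative eigenspaces lies in the kernel. Both statements follow.
\end{proof}

\section{The equator-poles minimal doublings}\label{Sep}

\subsection*{Basic structure}
We call the zero sets of the four linear functions
\[
x_2,\qquad x_2':=x_1\sin\tfrac\pi m-x_2\cos\tfrac\pi m,\qquad x_3,\qquad x_4
\]
the \emph{mirrors}. The reflections in them generate a group $G$ of order $8m$. On $\Sigma:=\Sph^3\cap\{x_4=0\}$ we use latitude $\varphi$ and longitude $\theta$, so that $z=e^{\ii\theta}\cos\varphi$ and $x_3=\sin\varphi$ there. The graph of a function $\ub$ consists of the points $\cos\ub(p)\,p+\sin\ub(p)\,\ee_4$, and we lift $\varphi$ and $\theta$ to it. All limits and the symbols $O$, $o$, $\sim$ refer to $m\to\infty$.

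\begin{theorem}[Existence and structure \cite{K}]\label{Tep}
For large $m$ there is a $G$-invariant closed embedded minimal surface $M=\bar{\bar\xi}_{(1,m,1)}$ of genus $m+1$ with the following properties.
\begin{enumerate}
\item $M$ is the union of the graphs of $\pm\ub$ over $\Sigma$ minus $m+2$ small disjoint discs. The discs are star-shaped about the $m$ equatorial points where $z^m=1$ and about the poles $\pm\ee_3$. The function $\ub$ vanishes on their boundaries and is positive elsewhere.
\item There are $\tau_0,\tau_2>0$ with $\tau_2\sim\sqrt{m/2}\,\tau_0$ and $m^k\tau_0\to0$ for every $k$, such that $\tau_0^{-1}(M-\ee_1)$ and $\tau_2^{-1}(M-\ee_3)$ converge in $C^2$ on compact sets to catenoids. These lie in $\ee_1^\perp$ and $\ee_3^\perp$ and have center $0$, axis $\R\ee_4$, and waist radius $1$.
\item For a constant $\delta\sim m\tau_0/2$, we have $\ub=\delta\sin\varphi+O(\tau_2)$ in $C^3$ on $\{\frac14\le\varphi\le1\}$.
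\item For each $\epsilon>0$ there is $R>1$ such that, for large $m$,
\[
\ub+|\nabla\ub|+\cos\varphi\,|\nabla^2\ub|\le\epsilon
\quad\text{on}\quad\{\varphi\ge\tfrac14,\ \cos\varphi\ge R\tau_2\}.
\]
\end{enumerate}
\end{theorem}

These are weak forms of the estimates from the construction in \cite{K}, which are collected in \cite[Definition 4.8, (6.2), Theorem 6.4]{KZ}. In (iii), the difference $\ub-\delta\sin\varphi$ is in fact $\tau_2$ times a fixed smooth function, up to $o(\tau_2)$. In (iv), with $\rho$ the distance to the pole and $\alpha>0$ fixed, $\ub$ is a small perturbation of $\tau_2\arccosh(\rho/\tau_2)$ where $100\tau_2\le\rho\le\tau_2^\alpha$, and has $C^3$ norm at most $\tau_2^{8/9}$ farther from the pole.

From now on $M$ is this surface, $m$ is large, and $\nu_4\ge0$ on the upper graph. Being embedded and $G$-invariant, $M$ meets the mirrors orthogonally, along curves which are both geodesics of $M$ and lines of curvature. The normal $\nu$ is $G$-equivariant.

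\begin{notation}[The pentagon and the annulus]
Let $P:=M\cap\{x_2,x_2',x_3,x_4\ge0\}$, a fundamental domain for $G$. By \ref{Tep}(i) it is a graph over a spherical triangle with two corners cut off. Thus $P$ is a disc with five right angles. Its sides are, in cyclic order,
\[
\begin{array}{lll}
\sA\subset\{x_2=0\},&&\text{over the meridian }\theta=0,\\
\sB\subset\{x_4=0\},&&\text{on the waist of the polar bridge},\\
\sC\subset\{x_2'=0\},&&\text{over the meridian }\theta=\pi/m,\\
\sD\subset\{x_3=0\},&&\text{over the equator},\\
\sE\subset\{x_4=0\},&&\text{on the waist of an equatorial bridge}.
\end{array}
\]
The arc $\gamma:=P\cap\{\varphi=\pi/6\}$ joins $\sA$ to $\sC$. It divides $P$ into an equatorial part $P_0$ and a polar part $P_2$.

The domain $M^{++}:=M\cap\{x_3,x_4\ge0\}$ is an annulus made of $2m$ copies of $P$. It has $2m$ right-angled corners, all on the circle $\{x_3=x_4=0\}$.
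\end{notation}

\subsection*{Geometric features}

\begin{lemma}[Signs and sizes]\label{Lsign}
The following hold.
\begin{enumerate}
\item $\nu_3$ changes sign on $P$, and $\Re w<0$ at the vertex $\sA\cap\sB$.
\item $n=O(\tau_2)$ on $P\cap\{\frac14\le\varphi\le1\}$.
\item Along $\gamma$, the real and imaginary parts of $w$ and of $\partial_\eta w+w$ are nonnegative. Here $\eta$ is the outward conormal of $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{Tep}(ii), $\nu\to-\ee_3$ at $\sA\cap\sE$ and $\nu\to-\ee_1$ at $\sA\cap\sB$. At the latter point $w\to-1$, and $x\cdot\nu=0$ gives $\nu_3=-x_1\nu_1/x_3>0$. This proves (i).

The great sphere $\{x_4=\delta x_3\}$ is the graph of $\arctan(\delta\sin\varphi)$, and its normal is parallel to $\ee_4-\delta\ee_3$. Since $\delta^3=o(\tau_2)$, \ref{Tep}(iii) gives $n=O(\tau_2)$ and $\nu_3=-\delta+O(\tau_2)$ in $C^2$ where $\frac14\le\varphi\le1$. This proves (ii). Since $\tau_2=o(\delta)$, it also gives $w/\delta=z+o(1)$ in $C^2$ there, and hence
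\[
(\partial_\eta w+w)/\delta=(1-\tan\tfrac\pi6)\,z+o(1)\quad\text{in }C^1(\gamma).
\]
So the two real parts in (iii) are positive. The two imaginary parts vanish at $\theta=0$ by symmetry and have positive $\theta$-derivative along $\gamma$.
\end{proof}

\section{Symmetries and function decompositions}\label{Ssym}

\subsection*{Reduction to the pentagon}
We write the decomposition of \cite[Section 5]{KZ} as a family of boundary conditions on $P$.

\begin{definition}[The spaces $H^{\pm\pm}_\mu$]
For $\mu\in\Z/m$, let $H^{\pm\pm}_\mu$ be the real space of those $f\in H^1(P;\C)$ such that
\begin{enumerate}
\item $f\in\R$ on $\sA$, and $f\in e^{\ii\mu\pi/m}\R$ on $\sC$;
\item $f=0$ on $\sB\cup\sE$ if the first sign is $-$;
\item $f=0$ on $\sD$ if the second sign is $-$.
\end{enumerate}
We define $H^{\pm\pm}_\mu(P_0)$ in the same way on $P_0$, with no condition on $\gamma$.
\end{definition}

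Conjugation identifies $H^{\pm\pm}_\mu$ with $H^{\pm\pm}_{-\mu}$, so it suffices to study $0\le\mu\le m/2$.

\begin{lemma}[Decomposition]\label{Ldec}
The index of $M$ is the sum of $\ind H^{\pm\pm}_\mu$ over all signs and all $\mu\in\Z/m$, and $\ind H^1(M^{++})=\sum_\mu\ind H^{++}_\mu$. The same holds for nullities. An element $f$ of the kernel of $Q$ on $H^{\pm\pm}_\mu$ extends to a complex Jacobi field on $M$ and satisfies
\begin{equation}\label{Enat}
\Re\partial_\eta f=0\ \text{ on }\sA,\qquad
\Re(e^{-\ii\mu\pi/m}\partial_\eta f)=0\ \text{ on }\sC .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in $\{x_2=0\}$ and $\mathsf R$ the rotation $z\mapsto e^{2\pi\ii/m}z$. Split $H^1(M;\C)$ by the parities in $x_4$ and $x_3$ and by the condition $f\circ\mathsf R=e^{2\pi\ii\mu/m}f$. The summands are orthogonal for $Q$ and in $L^2$. The antilinear involution $f\mapsto\overline{f\circ\sigma}$ preserves each summand and commutes with $\Lcal$. So each summand is the complexification of its fixed set, eigenspace by eigenspace.

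Since $\sigma$ fixes $\sA$ and $\mathsf R\sigma$ fixes $\sC$, restriction to $P$ maps this fixed set into $H^{\pm\pm}_\mu$. It is a bijection, whose inverse is extension by the symmetries, and it divides $Q$ by $8m$. Finally, $\Re f$ is even across $\sA$ and $\Re(e^{-\ii\mu\pi/m}f)$ is even across $\sC$, which gives \eqref{Enat}.
\end{proof}

By the equivariance of $\nu$, the following functions on $M$ lie in the fixed sets just described:
\begin{gather}
\ii J_{12}\in H^{++}_0,\quad w\in H^{+-}_1,\quad J_{41}+\ii J_{42}\in H^{-+}_1,\quad J_{34}\in H^{--}_0,\label{EJ}\\
n\in H^{++}_1,\qquad \nu_3\in H^{+-}_0,\qquad \nu_4\in H^{-+}_0.\label{Enu}
\end{gather}
Integrating one of them by parts against an element of its own space therefore produces no terms on the sides of $P$. By \eqref{Ebasic}, the functions in \eqref{EJ} lie in the kernel of $Q$, and those in \eqref{Enu} are eigenfunctions of $Q$ with eigenvalue $-2$.

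\subsection*{Change of frequency}
On $P_0$ we will use the form
\begin{equation}\label{EB}
B(f):=Q_{P_0}(f)+\int_\gamma|f|^2 .
\end{equation}

\begin{lemma}[Stability passes to higher frequencies]\label{Lmono}
Fix the two signs, and let $0\le\mu<\mu'\le m/2$.
\begin{enumerate}
\item If $Q\ge0$ on $H^{\pm\pm}_\mu$, then $Q>0$ on $H^{\pm\pm}_{\mu'}$.
\item If $B\ge0$ on $H^{\pm\pm}_\mu(P_0)$, then $B\ge0$ on $H^{\pm\pm}_{\mu'}(P_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\mu\pi/m$ and $\kappa=\tan\beta\,\cot(\mu'\pi/m)\in[0,1)$. Let $f=f_1+\ii f_2$ have frequency $\mu'$, with $f_1,f_2$ real. Then $f_2=0$ on $\sA$, and both $f_1+\ii\kappa f_2$ and $e^{\ii\beta}f_2$ satisfy the boundary conditions of frequency $\mu$. Moreover
\[
Q(f)=Q(f_1+\ii\kappa f_2)+(1-\kappa^2)\,Q(e^{\ii\beta}f_2),
\]
and the same identity holds for $B$. This proves (ii), and nonnegativity in (i).

If $Q(f)=0$ in (i), both functions on the right lie in the kernel of $Q$ on $H^{\pm\pm}_\mu$. By \eqref{Enat}, $\partial_\eta f_2=0$ on $\sA$, so $f_2=0$ by unique continuation. Then $f=f_1$ is real and hence vanishes on $\sC$. By \eqref{Enat} again, $\partial_\eta f_1=0$ on $\sC$, so $f=0$.
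\end{proof}

\section{Upper bounds by comparison with the energy}\label{Sup}

Of the properties listed in Theorem \ref{Tep}, this section uses only (i).

\subsection*{The Laplacian}
The next lemma is essentially the statement that the coordinate functions span the first eigenspace of $\Delta$. The argument is that of Choe and Soret \cite{CS}, as refined by Kusner and McGrath \cite{KM}.

\begin{lemma}[The form $S$]\label{LS}
Let $\Omega$ be $P$ or $M^{++}$, and let $0\ne\psi\in H^1(\Omega)$.
\begin{enumerate}
\item If $j\in\{3,4\}$ and $\psi=0$ on $\{x_j=0\}$, then $S(\psi)\ge0$, with equality only if $\psi\in\R x_j$.
\item If $\Omega=P$ and $\psi$ vanishes on $\sA$, or vanishes on $\sC$, or has mean zero, then $S(\psi)>0$.
\item If $\Omega=M^{++}$ and $\psi$ has mean zero, then $S(\psi)\ge0$, with equality only if $\psi\in\R x_1+\R x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $x_j$ is positive inside $\Omega$ and satisfies the Neumann condition on the sides where it does not vanish. It is therefore the first eigenfunction of this mixed problem.

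(ii) Let $\psi_1\ge0$ be the first eigenfunction of $S$ on $H^1_{\sA}(P)$, with eigenvalue $\lambda$. Then
\[
\lambda\int_P\psi_1x_2=\int_{\partial P}\psi_1\,\partial_\eta x_2=\cos\tfrac\pi m\int_{\sC}\psi_1>0 ,
\]
so $\lambda>0$. For $\sC$ use $x_2'$ in place of $x_2$.

If the last claim failed, $-\Delta$ would have a Neumann eigenfunction on $P$ with eigenvalue in $(0,2]$. It has two distinct nodal domains. Its restriction to either one, extended by zero, has $S\le0$ and is not a multiple of $x_3$. By the cases already proved, both domains meet each of $\sA,\sC,\sD$. Join a point of the first domain to these three sides by a tripod inside that domain. The tripod cuts the disc $P$ into three parts, each missing one of $\sA,\sC,\sD$. The second domain lies in one of the parts, a contradiction.

(iii) Let $\psi$ be a Neumann eigenfunction of $-\Delta$ on $M^{++}$ with eigenvalue $\lambda\in(0,2]$. As in (i), $x_2$ is the first eigenfunction among functions odd across $\{x_2=0\}$. So the odd part of $\psi$ is a multiple of $x_2$, and it vanishes if $\lambda<2$. The same holds for $x_2'$. After subtracting an element of $\R x_1+\R x_2$ when $\lambda=2$, we may assume that $\psi$ is even across both mirrors. Then $\psi=0$ by (ii).
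\end{proof}

\subsection*{Conformal variations}
We now prove the Ejiri--Micallef identity \cite{EM} with mixed boundary conditions, and count the obstructions to using it.

\begin{lemma}[Conformal variations]\label{LEM}
Let either $\Omega=M^{++}$ and $\Gamma=\emptyset$, or $\Omega=P$ and $\Gamma$ one of
\[
\sA\cup\sD,\qquad \sB\cup\sC\cup\sE,\qquad \sB\cup\sE .
\]
There is a linear map $u\mapsto V\in H^1(\Omega;\R^4)$ with the properties below. It is defined on a subspace of $H^1_\Gamma(\Omega)$ of codimension at most $2m$ if $\Omega=M^{++}$, and on all of $H^1_\Gamma(\Omega)$ if $\Omega=P$.
\begin{enumerate}
\item $V\cdot x=0$ and $V\cdot\nu=u$.
\item Along a side in $\Gamma$, $V$ is normal to the mirror containing that side. Along any other side, $V$ is tangent to the mirror.
\item $Q(u)=\sum_{j=1}^4S(V_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an $H^1$ tangent field $X$ on $\Omega$ \emph{admissible} if it is normal to the sides in $\Gamma$ and tangent to the other sides. Near a boundary point, $\Omega$ is a half or a quarter of a reflection-invariant disc in $M$. Admissibility says that $X$ remains in $H^1$ when extended to that disc oddly across $\Gamma$ and evenly across the other sides. In particular smooth admissible fields are dense, as are smooth functions in $H^1_\Gamma(\Omega)$. For admissible $X$, the field $V:=u\nu+X$ satisfies (i) and (ii).

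\emph{The identity.} Let $DX$ be the trace-free symmetric part of $\nabla X$, and let $K=1-\frac12|A|^2$ be the Gauss curvature. Splitting $dV$ into components, and using the Codazzi and Ricci identities, we get
\begin{align*}
|dV|^2&=|\nabla X-uA|^2+|\nabla u+AX|^2+|X|^2,\\
\dv(uAX)&=\langle\nabla u,AX\rangle+u\langle A,DX\rangle,\\
\dv\big((\dv X)X-\nabla_XX\big)&=|\nabla X|^2-2|DX|^2-K|X|^2 .
\end{align*}
Put $Y:=2uAX+(\dv X)X-\nabla_XX$. Since $|AX|^2=\frac12|A|^2|X|^2$, these formulas combine to give
\[
|dV|^2-2|V|^2=|\nabla u|^2-(|A|^2+2)u^2+2|DX-uA|^2+\dv Y .
\]
On a side not in $\Gamma$, each term of $Y$ is tangent to the side, which is a geodesic and a line of curvature. On a side in $\Gamma$ with unit tangent $t$, we have $u=0$ and $\langle Y,\eta\rangle=\langle X,\eta\rangle\,\partial_t\langle X,t\rangle=0$. Hence
\begin{equation}\label{EEM}
\sum_jS(V_j)=Q(u)+2\int_\Omega|DX-uA|^2 .
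\end{equation}
It remains to solve $DX=uA$. Taking the solution of least norm makes $X$ linear in $u$.

\emph{The obstructions.} For $u=0$, \eqref{EEM} reads $\int|\nabla X|^2=\int2|DX|^2+K|X|^2$. By Rellich's theorem, $D$ therefore maps the admissible fields onto a closed subspace of the $L^2$ trace-free symmetric tensors. Let $T$ be orthogonal to this subspace. Extended locally with the same parities as $X$, the tensor $T$ is weakly divergence-free. So $T=\Re q$, where $q$ is a quadratic differential holomorphic near every point of $\Omega$. By the parities, $q$ is imaginary along $\Gamma$ and real along the other sides.

Call a corner \emph{mixed} if exactly one of its sides lies in $\Gamma$. At any corner choose a conformal coordinate $\zeta$ in which $\Omega$ is the first quadrant, and write $q=F(\zeta)\,d\zeta^2$. Then $F$ is odd at a mixed corner and even otherwise. The double of $\Omega$ is a closed Riemann surface with local coordinate $\omega=\zeta^2$ at the corner, and
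\[
q=\frac{F}{4\omega}\,d\omega^2 .
\]

If $\Omega=M^{++}$, the double is a torus. By Schwarz reflection $q$ extends to it with at most simple poles at the $2m$ corners. Such differentials form a complex space of dimension $2m$, so those which are real along $\partial\Omega$ form a real space of dimension at most $2m$. Thus $DX=uA$ is solvable under at most $2m$ linear conditions on $u$.

If $\Omega=P$, the double is a sphere, and each of the three choices of $\Gamma$ has four mixed corners. The quartic differential $q^2$ is real along $\partial P$. It extends to the sphere with at most simple poles at the mixed corners and at most a double pole at the fifth. A nonzero meromorphic quartic differential on the sphere has at least eight poles, counted with order. So $q=0$, and $D$ is surjective.
\end{proof}

\begin{prop}[Upper bounds]\label{Pup}
The following hold.
\begin{enumerate}
\item $\np H^1(M^{++})\le2m+3$.
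\item $Q>0$ on $H^1_{\sA\cup\sD}(P)$ and on $H^1_{\sB\cup\sC\cup\sE}(P)$.
\item $\np H^1_{\sB\cup\sE}(P)\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case let $u$ range over a subspace $E$ on which $Q\le0$, and let $V$ be given by Lemma \ref{LEM}. We arrange that Lemma \ref{LS} applies to every component $V_j$. Then \ref{LEM}(iii) forces $S(V_j)=0$ for all $j$.

(i) On a subspace of $E$ of codimension at most $2m+2$, the field $V$ is defined and $V_1,V_2$ have mean zero. For $j=3,4$ we have $V_j=0$ on $\{x_j=0\}$. Hence $V_1,V_2\in\R x_1+\R x_2$, $V_3=c_3x_3$ and $V_4=c_4x_4$, and
\[
0=x\cdot V=(x_1V_1+x_2V_2)+c_3x_3^2+c_4x_4^2 .
\]
The quadratic form in parentheses vanishes at the $2m>4$ corners, which lie on the unit circle of the $x_1x_2$-plane. So it is zero. Restricting to $\sB$ gives $c_3=0$, and then $c_4=0$. Thus $V$ is a multiple of $(-x_2,x_1,0,0)$ and $u\in\R J_{12}$. Therefore $\dim E\le2m+3$.

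(ii) If $\Gamma=\sA\cup\sD$, then $V_1,V_3,V_4$ vanish on $\sA$ and $V_2$ vanishes on $\sD$. So $V=x_3\mathbf v$ for a constant vector $\mathbf v$. If $\Gamma=\sB\cup\sC\cup\sE$, then $V_3,V_4$ vanish on $\sC$ and $V_1,V_2$ vanish on $\sB\cup\sE$. So $V=x_4\mathbf v$. Since $P$ lies in no great sphere, $x\cdot V=0$ gives $\mathbf v=0$ in both cases, and $u=0$.

(iii) Here $V_1,V_2,V_3$ vanish on $\sB\cup\sE$. Under the single condition $\int_PV_4=0$ we get $V=x_4\mathbf v$, and again $u=0$.
\end{proof}

\section{Results for the equator-poles doublings}\label{Sres}

\subsection*{Index and nullity in $H^{-+}_\mu$ and $H^{--}_\mu$}

\begin{prop}[Functions odd across $\Sigma$]\label{Podd}
The last two rows of \eqref{Etable} hold.
\end{prop}

\begin{proof}
For $f\in H^{-\pm}_\mu$ write $e^{-\ii\mu\pi/m}f=f_1+\ii f_2$. Then $f_1\in H^1_{\sB\cup\sE}(P)$ and $f_2\in H^1_{\sB\cup\sC\cup\sE}(P)$. By \ref{Pup}(ii), on any subspace where $Q\le0$ the map $f\mapsto f_1$ is injective and $Q(f_1)\le0$. So $\np H^{-\pm}_\mu\le1$ by \ref{Pup}(iii).

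The entries for $H^{-+}_0$, $H^{-+}_1$ and $H^{--}_0$ now follow from \eqref{EJ} and \eqref{Enu}. In particular $Q\ge0$ on the last two of these spaces, and \ref{Lmono}(i) gives the remaining entries.
\end{proof}

\subsection*{Index and nullity in $H^{++}_\mu$}

\begin{lemma}[Three test functions]\label{Lthree}
$\ind H^{++}_1\ge3$.
\end{lemma}

\begin{proof}
The form $Q'(f):=Q(f)+2\int_P|f|^2=\int_P|\nabla f|^2-|A|^2|f|^2$ is scale invariant, and $n$ lies in its kernel on $H^{++}_1$. The catenoid has a compactly supported unstable variation sharing all its symmetries. By \ref{Tep}(ii) there is therefore a real function $h$ on $P$, supported within distance $O(\tau_0)$ of $\ee_1$, with $Q'(h)<0$. It vanishes on $\sC$, so $h\in H^{++}_1$.

Fix smooth functions $\chi_0,\chi_2$ of $\varphi$, independent of $m$ and with disjoint supports, such that $\chi_0=1$ for $\varphi\le\frac14$ and $\chi_2=1$ for $\varphi\ge1$. The functions $h$, $\chi_0n$, $\chi_2n$ are mutually $Q'$-orthogonal, because $Q'(h,\chi_0n)=Q'(h,n)=0$. The part of $P$ where $\frac14\le\varphi\le1$ has area $O(1/m)$. So $Q'(n,\chi_j^2n)=0$ and \ref{Lsign}(ii) give
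\begin{equation}\label{Ecut}
Q'(\chi_jn)=\int_P|\nabla\chi_j|^2|n|^2=O(\tau_2^2/m)=O(\tau_0^2)\qquad(j=0,2).
\end{equation}

In standard coordinates $(s,\vartheta)$ on either limit catenoid, $\nu_2=\sech s\cos\vartheta$ and the area element is $\cosh^2s\,ds\,d\vartheta$. So $\nu_2^2$ has infinite integral outside any compact set. The function $|n|^2\ge\nu_2^2$ is $G$-invariant, and $P$ contains $1/8$ of the bridge at $\ee_1$ and $1/(4m)$ of the bridge at $\ee_3$. Since $\tau_2^2/m\sim\tau_0^2/2$, \ref{Tep}(ii) implies
\begin{equation}\label{Emass}
\tau_0^{-2}\int_{P\setminus\supp h}|\chi_jn|^2\to\infty\qquad(j=0,2).
\end{equation}
For real $t,t_0,t_2$ we have
\[
Q(th+t_0\chi_0n+t_2\chi_2n)\le t^2Q'(h)+\sum_{j=0,2}t_j^2\Big(Q'(\chi_jn)-2\int_{P\setminus\supp h}|\chi_jn|^2\Big).
\]
By \eqref{Ecut} and \eqref{Emass}, the right side is negative definite for large $m$.
\end{proof}

\begin{prop}[Functions even in $x_3$ and $x_4$]\label{Peven}
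The first row of \eqref{Etable} holds. Moreover $\np H^1(P)\le2$ and $\ind H^{+-}_0\ge2$.
\end{prop}

\begin{proof}
The positive and negative parts $\nu_3^\pm$ of $\nu_3$ are nonzero by \ref{Lsign}(i). They lie in $H^{+-}_0\subset H^{++}_0$, are $Q$-orthogonal, and satisfy $Q(\nu_3^\pm)=-2\int_P(\nu_3^\pm)^2$. So both spaces have index at least $2$.

For $\mu\ne0$ we use the nodal domain argument of Montiel and Ros \cite{MR}, as in \cite{KW,KZ}. The function $J_{12}$ vanishes on $\sA\cup\sC$. So the real plane $\C J_{12}$ lies in $H^{++}_\mu$, and $Q=0$ on it. By unique continuation, $\partial_\eta J_{12}$ vanishes identically on neither $\sA$ nor $\sC$. If $cJ_{12}$ is in the kernel, \eqref{Enat} therefore gives $\Re c=\Re(e^{-\ii\mu\pi/m}c)=0$, and so $c=0$. By Lemma \ref{Lcount}, $\ind H^{++}_\mu\ge2$.

Combining these bounds with Lemmas \ref{Lthree} and \ref{Ldec} and with $\nul H^{++}_0\ge1$, we obtain
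\[
\np H^1(M^{++})\ge(2+1)+2\cdot3+2(m-3)=2m+3 .
\]
By \ref{Pup}(i), all the lower bounds are equalities and there is no further nullity. This is the first row.

Finally, $H^{++}_0=H^1(P)\oplus\ii H^1_{\sA\cup\sC}(P)$ is a $Q$-orthogonal sum whose second summand contains $\ii J_{12}$. Since $\np H^{++}_0=3$, we get $\np H^1(P)\le2$.
\end{proof}

\subsection*{Index and nullity in $H^{+-}_\mu$}

\begin{prop}[Frequencies $0$ and $1$]\label{Plow}
The entries of \eqref{Etable} for $H^{+-}_0$ and $H^{+-}_1$ hold. Moreover $\Re w\ge0$ and $\Im w\ge0$ on $P_0$.
\end{prop}

\begin{proof}
If $f\in H^{+-}_\mu$, then $\Im f\in H^1_{\sA\cup\sD}(P)$. Applying \ref{Pup}(ii) to the map $f\mapsto\Re f$, as in the proof of \ref{Podd}, we get
\begin{equation}\label{Etwo}
\np H^{+-}_\mu\le\np H^1(P)\le2 .
\end{equation}
Together with \ref{Peven}, this settles $\mu=0$.

Put $w^\pm:=(\Re w)^\pm+\ii(\Im w)^\pm$. These functions lie in $H^{+-}_1$, because the condition on $\sC$ reads $\Im f=\tan(\pi/m)\Re f$. By \ref{Lsign}(iii), $w^-=0$ on $\gamma$. Hence the three functions
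\[
w^+,\qquad w^-1_{P_2},\qquad w^-1_{P_0}
\]
lie in $H^{+-}_1$. Their real parts are nonzero on disjoint sets, and so are their imaginary parts. They are therefore mutually orthogonal, both in $L^2$ and for $Q$, and each of them satisfies $Q(v)=\pm Q(v,w)=0$. The first two are nonzero by Lemma \ref{Lsign}. By \eqref{Etwo} the third vanishes, which is the asserted sign of $w$.

Thus $w^-$ is nonzero and vanishes on $P_0$. By unique continuation it is not in the kernel, so $\ind H^{+-}_1\ge1$ by Lemma \ref{Lcount}. Since $w$ is in the kernel, \eqref{Etwo} settles $\mu=1$.
\end{proof}

\begin{prop}[Higher frequencies]\label{Phigh}
$Q>0$ on $H^{+-}_\mu$ for $2\le\mu\le m/2$.
\end{prop}

\begin{proof}
\emph{The equatorial part.} Let $v$ be a first eigenfunction of the form $B$ in \eqref{EB} on $H^{+-}_1(P_0)$, with eigenvalue $\lambda$. Replacing $v$ by $|\Re v|+\ii|\Im v|$, we may assume that both its parts are nonnegative. Integration by parts and \ref{Lsign}(iii) give
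\[
\lambda\,\Re\int_{P_0}\bar vw=B(v,w)=\Re\int_\gamma\bar v\,(\partial_\eta w+w)\ge0 .
\]
By \ref{Plow} and the strong maximum principle, both parts of $w$ are positive inside $P_0$. So $\lambda\ge0$. By \ref{Lmono}(ii), every $f\in H^{+-}_\mu$ then satisfies
\begin{equation}\label{Eeq}
Q_{P_0}(f)\ge-\int_\gamma|f|^2 .
\end{equation}

\emph{The polar part.} We claim that
\begin{equation}\label{Epol}
Q_{P_2}(f)>\int_\gamma|f|^2\qquad\text{unless $f=0$ on $P_2$.}
\end{equation}
Fix a small $\epsilon$, take $R$ from \ref{Tep}(iv), and cut $P_2$ along $\{\cos\varphi=R\tau_2\}$ into a spherical piece and a catenoidal piece. On the first use the Mercator coordinate $s$, and put $\varrho=\sech s=\cos\varphi$. By \ref{Tep}(ii), the second has a coordinate $s\in[0,\arccosh R]$ converging to the standard one on the catenoid; there put $\varrho=\tau_2\cosh s$.

Each piece is then a rectangle in $(s,\theta)$ with $0\le\theta\le\pi/m$. For large $m$ we have on both
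\[
\varrho^{-2}g=ds^2+d\theta^2+O(\epsilon),\qquad
\varrho^2(|A|^2+2)=2\sech^2s+O(\epsilon).
\]
The extension of $f$ to $M$ contains only Fourier modes $e^{\ii k\theta}$ with $k\equiv\mu\pmod m$, and these have $|k|\ge2$. Hence $\int|\partial_\theta f|^2d\theta\ge4\int|f|^2d\theta$. The Dirichlet integral is conformally invariant, so for small $\epsilon$ we obtain
\[
Q_{P_2}(f)\ge\frac9{10}\iint\big(|\partial_sf|^2+2|f|^2\big)\,ds\,d\theta ,
\]
where the integral runs over both rectangles.

The first rectangle has length greater than $1$, and a function $y$ on $[0,1]$ satisfies $|y(0)|^2\le\int_0^1|y'|^2+2|y|^2$. So the double integral is at least $\int_\gamma|f|^2d\theta$. Arc length on $\gamma$ is $(\frac{\sqrt3}2+o(1))\,d\theta$, and $\frac{\sqrt3}2<\frac9{10}$. This proves \eqref{Epol}.

Adding \eqref{Eeq} and \eqref{Epol} gives $Q\ge0$ on $H^{+-}_\mu$. If $Q(f)=0$, then $f$ is in the kernel and vanishes on $P_2$, so $f=0$ by unique continuation.
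\end{proof}

\subsection*{Conclusion on index and nullity}

\begin{theorem}[Main Theorem]\label{Tmain}
If $m$ is large enough, $M=\bar{\bar\xi}_{(1,m,1)}$ has index $2m+7$ and nullity $6$. All its Jacobi fields come from Killing fields, and every minimal surface sufficiently $C^1$-close to $M$ is congruent to $M$.
\end{theorem}

\begin{proof}
Propositions \ref{Podd}, \ref{Peven}, \ref{Plow} and \ref{Phigh} establish \eqref{Etable}. Summing its columns as in Lemma \ref{Ldec}, we find
\[
\ind M=5+2\cdot4+2(m-3)=2m+7,\qquad \nul M=2+2\cdot2=6 .
\]
In particular the six functions $J_{jk}$ form a basis of $\ker\Lcal$.

A minimal surface $C^1$-close to $M$ is $C^{2,1/2}$-close by elliptic regularity. By the implicit function theorem, a small rotation turns it into the normal graph of a function $u$ which is $L^2$-orthogonal to $\ker\Lcal$. The minimal surface equation then gives
\[
\|u\|_{C^{2,1/2}}\le C\|\Lcal u\|_{C^{0,1/2}}\le C'\|u\|_{C^{2,1/2}}^2 ,
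\]
with $C,C'$ depending only on $M$. Hence $u=0$ if the surface is close enough to $M$.
\end{proof}

\end{document}
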